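\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\m{\mathbb}

\title{Rank Two Representations\\ and the Uniformization of Fake Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a minimal surface of general type with $K^2\leq 10$. We prove that $S$ is a quaternionic fake quadric if and only if $\pi_1(S)$ has a Zariski dense representation in $\PSL_2(\m C)$ that does not factor through an orbicurve. We also bound $K^2$ for the representations that do factor. It follows that a Zariski dense representation in $\SL_2(\m C)$ forces $K^2\geq 8$, with equality only for quotients of the bidisk. For the fake quadrics that are $\m Z/2\times\m Z/4$ covers of Godeaux surfaces with singular set $2\mathsf A_1+2\mathsf A_3$, any Zariski dense representation in $\PSL_2(\m C)$ implies uniformization by the bidisk.
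\end{abstract}

\section{Introduction}

\emph{Fake quadrics} are the minimal complex surfaces of general type with $K^2=8$ and $p_g=q=0$. The classical examples are quotients of the bidisk $\m H\times\m H$. Some are isogenous to a product of curves. Others are quotients by irreducible lattices in $\PSL_2(\m R)^2$, and these are called \emph{quaternionic}; see \cite{DzRo,LSV}.

For a long time it was asked whether every fake quadric is covered by the bidisk \cite{BCP}. Rito \cite{Ri} constructed a fake quadric, not isogenous to a product, as an abelian cover of a Godeaux surface with singular set $2\mathsf A_1+2\mathsf A_3$. Its universal cover is left undetermined in \cite{Ri,BR1}. Szab\'o \cite{Sz1} then answered the general question in the negative. Covers of singular Godeaux surfaces have since produced fake quadrics with finite fundamental group \cite{BR2,Sz2}, as well as further ones with infinite fundamental group \cite[Section 6.11]{Sz2}.

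The numerical invariants therefore do not force uniformization, and one would like to know what does. There are criteria in terms of holomorphic tensors \cite{CF}, and in terms of variations of Hodge structure attaining the Arakelov bound \cite{VZ}. There are also rigidity theorems, for surfaces with the homotopy type of an irreducible bidisk quotient \cite{JY}, or with the fundamental group and Euler number of a surface isogenous to a product \cite{Cat}.

We show that, when $K^2$ is small, one representation of the fundamental group is enough. It need not be faithful or discrete, and it may be unitary. Our main result is Theorem~\ref{thm:main}:

\medskip
\noindent\emph{A minimal surface of general type with $K^2\leq 10$ is a quaternionic fake quadric if and only if its fundamental group has a Zariski dense representation in $\PSL_2(\m C)$ that does not factor through an orbicurve.}
\medskip

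Thus quaternionic fake quadrics are exactly the surfaces of least volume that carry such a representation. The statement covers all minimal surfaces of general type with $\chi=1$. For $p_g=0$ it settles the non-fibred rank two part of the problem of describing their fundamental groups \cite{BCP}.

We also treat the representations that factor through an orbicurve. Any Zariski dense representation in $\PSL_2(\m C)$ forces $K^2\geq6$. If it lifts to $\SL_2(\m C)$, then $K^2\geq 8$, with equality only for bidisk quotients (Theorem~\ref{thm:all}). For the abelian covers considered by Rito and Szab\'o, uniformization follows from any Zariski dense representation in $\PSL_2(\m C)$, and hence from the existence of infinitely many quotients $\PSL_2(\m F_p)$ (Corollary~\ref{cor:godeaux}). The inequality for $\SL_2(\m C)$ has a version in every dimension (Theorem~\ref{thm:higher}).

The essential input is the classification of rank two representations by Corlette and Simpson \cite{CS}, which provides a map to a quotient of a polydisk. This map may be ramified, and the polydisk may have any dimension. The group may also have torsion and very small covolume, so comparing volumes does not exclude ramification. Our contribution is to exclude it. For two factors this rests on a parity statement (Proposition~\ref{prop:parity}), and for more factors on a comparison of the different projections.

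Our results say nothing about Hirzebruch's question on simply connected fake quadrics, and we do not compute the fundamental group of any particular example.

\subsubsection*{Notation}

We work over $\m C$. The letter $S$ denotes a smooth minimal surface of general type, $K$ a canonical divisor, and $\chi=\chi(\mathcal O_S)\geq1$. We write $\equiv$ for linear equivalence and $\sim$ for numerical equivalence. \emph{Dense} means Zariski dense. We often use the following consequence of Riemann--Roch:
\begin{equation}\label{eq:even}
D^2=0\ \Longrightarrow\ KD \text{ is even.}
\end{equation}

\section{From representations to maps to a polydisk}\label{sec:polydisk}

Let $X$ be a smooth projective variety and $\rho\colon\pi_1(X)\to\PSL_2(\m C)$ a dense representation. The \emph{monodromy} of a subvariety is the image under $\rho$ of the fundamental group of its normalization. One says that $\rho$ is \emph{generically large} if every positive-dimensional subvariety through a very general point has infinite monodromy.

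Let $\varphi\colon S\to B$ be a fibration onto a curve, with general fibre $F$ and multiple fibres $m_1F_1,\ldots,m_rF_r$. There is an exact sequence
\[
\pi_1(F)\longrightarrow\pi_1(S)\longrightarrow\pi_1^{\rm orb}(B;m_1,\ldots,m_r)\longrightarrow 1.
\]
A representation of $\pi_1(S)$ \emph{factors through an orbicurve} if it is trivial on $\pi_1(F)$ for some such $\varphi$.

On a surface, a dense representation that is not generically large factors through an orbicurve. Indeed, its Shafarevich map \cite{Cam,Ko} is then a fibration onto a curve, whose general fibre has finite monodromy. This finite group is normalized by a dense subgroup of $\PSL_2(\m C)$, so it is trivial.

We use the theorem of Corlette and Simpson in the following form.

\begin{theorem}[\cite{CS}]\label{thm:CS}
Let $X$ be a smooth projective variety and $\pi_1(X)\to\SL_2(\m C)$ a dense representation whose projectivization does not factor through an orbicurve. Then it is pulled back from a polydisk Shimura stack. In particular its traces are totally real algebraic integers, and each of its Galois conjugates is either unitary, or conjugate to a representation in $\SL_2(\m R)$ that admits an equivariant holomorphic map $\widetilde X\to\m H$.
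\end{theorem}

We need to allow representations that do not lift to $\SL_2(\m C)$.

\begin{proposition}\label{prop:polydisk}
Suppose that $\dim X\geq2$ and that $\rho\colon\pi_1(X)\to\PSL_2(\m C)$ is dense and generically large. Then there are an integer $d\geq\dim X$, a discrete subgroup $\Gamma\subset\PSL_2(\m R)^d$, a homomorphism $(\rho_1,\ldots,\rho_d)\colon\pi_1(X)\to\Gamma$ and an equivariant holomorphic map
\[
f=(f_1,\ldots,f_d)\colon\widetilde X\longrightarrow\m H^d
\]
such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item each projection $\Gamma\to\PSL_2(\m R)$ is injective;
\item the $\rho_i$ are Galois conjugates of $\rho$, and no two are conjugate in $\PSL_2(\m C)$;
\item each $f_i$ is non-constant, and $f$ is an immersion at a general point.
\end{enumerate}
\end{proposition}

\begin{proof}
The obstruction to lifting $\rho$ to $\SL_2(\m C)$ is a class in $H^2(X,\m Z/2)$. On a resolution of a multisection of the flat $\m P^1$-bundle defined by $\rho$, this class becomes the first Chern class of a line bundle modulo $2$. It vanishes on a further finite cover \cite{BG}. So there is a generically finite map $h\colon X'\to X$, with $X'$ smooth and projective, such that $h^*\rho$ lifts. The image of $\pi_1(X')$ has finite index in $\pi_1(X)$. Hence $h^*\rho$ is dense and generically large, and Theorem~\ref{thm:CS} applies to it.

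Let $k$ be the field generated by the traces of $\Ad\rho$. By \cite{Vi}, it does not change on passing to a subgroup of finite index, and the image of $\rho$ lies in $\mathbf G(k)$ for a $k$-form $\mathbf G$ of $\PGL_2$. So $k$ is a totally real number field. The eigenvalues of $\Ad\rho$ are algebraic integers, since this holds on a subgroup of finite index. As $\Ad\rho$ is absolutely irreducible, it preserves an $\mathcal O_k$-lattice in the Lie algebra of $\mathbf G$. Let $\Gamma'\subset\mathbf G(k)$ be the stabilizer of this lattice.

The group $\mathbf G$ is split at $d$ real places and compact at the others. Therefore $\Gamma'$ is discrete in $\PGL_2(\m R)^d$, with injective projections. Let $\rho_1,\ldots,\rho_d$ be the corresponding conjugates of $\rho$. They satisfy (ii) by the definition of $k$.

Each $\rho_i$ admits a unique equivariant harmonic map $f_i$ to the hyperbolic plane, and $f_i$ is pluriharmonic \cite{Co,Sa}. Its pullback by $h$ is again pluriharmonic. By uniqueness on $X'$, this pullback is the holomorphic map of Theorem~\ref{thm:CS}, for a suitable orientation of the plane. Thus $f_i$ is holomorphic. It is non-constant because $\rho_i$ is dense, and so $\rho_i$ preserves the orientation. We take $\Gamma=\Gamma'\cap\PSL_2(\m R)^d$.

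Finally, the components of the fibres of $X\to\Gamma\backslash\m H^d$ have finite monodromy. Since $\rho$ is generically large, this map is generically finite onto its image.
\end{proof}

The equivariant line bundle $f_i^*K_{\m H}$ descends to a line bundle $L_i$ on $X$, and $df_i$ defines a nonzero map $L_i\to\Omega^1_X$. The real Chern class of $L_i$ is represented by $\omega_i/2\pi$, where
\[
\omega_i=-2\sqrt{-1}\,\partial\bar\partial\log\operatorname{Im}f_i
\]
is the pullback of the hyperbolic area form. In particular $L_i$ is nef and $L_i^2=0$.

\section{The classes $L_i$ on a surface}\label{sec:classes}

In this section and the next, $X=S$ and we keep the notation of Proposition~\ref{prop:polydisk}.

\begin{proposition}\label{prop:curves}
Let $C\subset S$ be an irreducible curve. Either $L_iC=0$ for all $i$, or $L_iC>0$ for all $i$. In the second case $C$ has geometric genus at least $2$.
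\end{proposition}

\begin{proof}
Consider the $f_i$ as maps on the universal cover of the normalization $\widehat C$. Then $L_iC=0$ exactly when $f_i$ is constant there.

If $f_i$ is constant, then $\rho_i(\pi_1(\widehat C))$ fixes a point of $\m H$, so it is abelian. By (i), the group $\rho_j(\pi_1(\widehat C))$ is abelian for every $j$, and hence lies in a one-parameter subgroup of $\PSL_2(\m R)$. Up to conjugation, such a subgroup preserves one of the functions
\[
\left|\frac{z-\sqrt{-1}}{z+\sqrt{-1}}\right|,\qquad \arg z,\qquad \operatorname{Im}z.
\]
The composition of this function with $f_j$ descends to the compact curve $\widehat C$. By the maximum principle, $f_j$ is constant.

If $L_iC>0$, then $df_i$ maps a line bundle of positive degree nontrivially to $K_{\widehat C}$. So $\widehat C$ has genus at least $2$.
\end{proof}

We say that $C$ is \emph{contracted} if $L_iC=0$ for all $i$. By (iii), we have $(\sum L_i)^2>0$. The Hodge index theorem then shows that every nonzero divisor supported on contracted curves has negative self-intersection.

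\begin{proposition}\label{prop:independent}
If $i\neq j$, then $df_i\wedge df_j$ is not identically zero. Hence $L_iL_j\geq1$.
\end{proposition}

\begin{proof}
Suppose that $df_i\wedge df_j=0$. Then $L_i$ and $L_j$ have the same saturation in $\Omega^1_S$, so
\[
L_i+D_i\equiv L_j+D_j,
\]
where $D_i$ and $D_j$ are the divisors of zeros of $df_i$ and $df_j$. Their components are contracted, by Proposition~\ref{prop:curves}. Thus
\[
(D_i-D_j)^2=(D_i-D_j)(L_j-L_i)=0,
\]
and $D_i=D_j$.

Locally, then, $df_j=a\,df_i$ with $a$ holomorphic and nowhere zero. We get $\omega_j=u\,\omega_i$, where
\[
u=|a|^2\,(\operatorname{Im}f_i)^2/(\operatorname{Im}f_j)^2
\]
is a smooth positive function on $S$. It satisfies
\[
\sqrt{-1}\,\partial\bar\partial\log u=\omega_j-\omega_i=(u-1)\,\omega_i.
\]
Multiply by $\log u$ and integrate against a K\"ahler form. The left side is $\leq0$, by integration by parts. On the right side $(u-1)\log u\geq0$, and $\omega_i\neq0$ on a dense open set. Hence $u=1$.

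Near a general point we can write $f_j=g\circ f_i$, and we have just shown that $g$ is a local isometry. So $g\in\PSL_2(\m R)$, the identity holds on all of $\widetilde S$, and $\rho_j=g\rho_ig^{-1}$. This contradicts (ii).
\end{proof}

For $i\neq j$, let $R_{ij}$ be the divisor of zeros of $df_i\wedge df_j$. Then
\begin{equation}\label{eq:ramification}
K\equiv L_i+L_j+R_{ij}.
\end{equation}

\begin{proposition}\label{prop:etale}
Suppose that, for some $i\neq j$, all components of $R_{ij}$ are contracted. Then $S$ is the quotient of $\m H\times\m H$ by a torsion-free irreducible lattice in $\PSL_2(\m R)^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:ramification} we have $R_{ij}^2=KR_{ij}\geq0$, so $R_{ij}=0$. Hence $(f_i,f_j)$ is a local biholomorphism. It is a local isometry for the metric $\omega_i+\omega_j$, which is complete because $S$ is compact. It is therefore a covering, and so an isomorphism $\widetilde S\cong\m H\times\m H$. The covering group has injective projections by (i), so it is irreducible.
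\end{proof}

\section{A parity condition for two factors}\label{sec:parity}

For a torsion-free cocompact lattice in $\PSL_2(\m R)^2$, the product $L_1L_2$ on the quotient equals $4\chi$. Part of this divisibility survives in the presence of torsion and ramification.

\begin{proposition}\label{prop:parity}
If $d=2$, then $L_1L_2$ is even.
\end{proposition}

\begin{proof}
Let $Y=\Gamma\backslash\m H^2$. The map $S\to Y$ is proper and generically finite. Hence it is surjective, of some degree $m$, and $Y$ is compact.

By (i), the stabilizer of a point of $\m H^2$ is cyclic and acts faithfully on each of the two tangent directions. So $Y$ has finitely many cyclic quotient singularities $p$, of orders $n_p$. Let $\ell_i$ be the class of Weil divisors on $Y$ defined by the equivariant line bundle $\mathcal O\,dz_i$. It generates the local class group $\m Z/n_p$ at each $p$. Put $e=\ell_1\ell_2$. We have
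\[
\ell_1^2=\ell_2^2=0,\qquad L_1L_2=me.
\]
The orbifold Chern numbers of $Y$ are $c_1^2=2e$ and $c_2=e$.

\medskip
\noindent\textbf{Step 1: Each $n_p$ divides $m$.}
The map $f$ induces a $\Gamma$-equivariant map
\[
(\widetilde S\times\Gamma)/\pi_1(S)\longrightarrow\m H^2.
\]
It is proper of degree $m$, and $\Gamma$ acts freely on its source. Choose a point above $p$, with stabilizer $G_p$, and a small ball $V\subset\m C^2$ around it on which $G_p$ acts linearly. Let $W$ be the preimage of $V$.

The map $W\to V$ defines a section of the rank two bundle $(W\times\m C^2)/G_p$ on the manifold $W/G_p$. This section has compact zero set, so it has an integer Euler number. The Euler number of its pullback to $W$ is $n_p$ times larger, and it is also the degree $m$ of $W\to V$.

\medskip
\noindent\textbf{Step 2: The case of odd $m$.}
Now all the $n_p$ are odd. The orbifold Riemann--Roch formula \cite{Ka} reads
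\[
\chi(\mathcal O_Y)=\frac e4+\sum_p\frac1{n_p}\sum_{1\neq g\in G_p}\frac1{\det(1-g)}.
\]
If $\zeta\neq1$ is a root of unity of odd order, then $1-\zeta$ is a unit at the primes above $2$. So the rational number $e/4$ has odd denominator, and the integer $me$ is divisible by $4$.

\medskip
\noindent\textbf{Step 3: The case of even $m$.}
The orbifold Gauss--Bonnet formula $e=e_{\rm top}(Y)-\sum_p(1-1/n_p)$ and Step 1 give
\begin{equation}\label{eq:GB}
me=\sum_p \frac m{n_p}\pmod 2.
\end{equation}

Let $\Lambda_p$ be the lattice spanned by the exceptional curves over $p$ in the minimal resolution of $Y$. The pullback of $\ell_1$ has the form $D+\sum E_p$, with $D$ integral and $E_p\in\Lambda_p^*$. It is orthogonal to the exceptional curves, so
\[
0=\ell_1^2=D^2-\sum_p E_p^2.
\]
The class of $E_p$ generates $\Lambda_p^*/\Lambda_p\cong\m Z/n_p$, and the discriminant form is nondegenerate. Hence $E_p^2=u_p/n_p$ with $u_p$ prime to $n_p$. It follows that
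\[
\sum_p u_p\,\frac m{n_p}=mD^2
\]
is even. Whenever $m/n_p$ is odd, $n_p$ is even and so $u_p$ is odd. Therefore $\sum m/n_p$ is even, and we conclude by \eqref{eq:GB}.
\end{proof}

\section{Representations that factor through an orbicurve}\label{sec:fibred}

Let $\varphi\colon S\to B$ be a fibration with general fibre $F$ of genus $g$ and multiple fibres $m_1F_1,\ldots,m_rF_r$. Put
\[
\delta=2g(B)-2+\sum\Bigl(1-\frac1{m_i}\Bigr),\qquad N=\lcm(m_1,\ldots,m_r),
\]
with $N=1$ if $r=0$. The line bundle
\[
L=\varphi^*K_B+\sum(m_i-1)F_i\ \sim\ \delta F
\]
is a subsheaf of $\Omega^1_S$. By \eqref{eq:even} applied to the $F_i$, the integer $N$ divides $g-1$. Thus
\[
\kappa:=\tfrac12KL=\delta(g-1)=(N\delta)\cdot\frac{g-1}N
\]
is a product of two integers.

\begin{definition}
The fibration is \emph{exceptional} if $\kappa=1$, that is, if $\delta=1/N$ and $g=N+1$.
\end{definition}

If $N$ is odd then $N\delta$ is even. So an exceptional fibration has $N$ even and $g\geq3$. An example is a pencil of genus $3$ over $\m P^1$ with five double fibres.

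\begin{proposition}\label{prop:fibred}
Let $\rho\colon\pi_1(S)\to\PSL_2(\m C)$ be a dense representation that is trivial on $\pi_1(F)$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $\varphi$ is not exceptional, then $K^2\geq8$. If equality holds, $S$ is isogenous to a product.
\item If $\varphi$ is exceptional, then $K^2\geq6$ and $\rho$ does not lift to $\SL_2(\m C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The orbifold group is not virtually abelian, so $\delta>0$ and $\kappa\geq1$. Choose a Galois cover $B'\to B$, with group $G$, whose ramification indices are exactly the $m_i$. The normalization $S'$ of $S\times_BB'$ is \'etale over $S$. The relatively minimal fibration $S'\to B'$ has relative invariants
\[
K^2_{S'/B'}=|G|\,(K^2-4\kappa),\qquad \chi_{S'/B'}=|G|\,(\chi-\kappa/2).
\]
We have $\chi_{S'/B'}\geq0$, with equality only for an analytic fibre bundle \cite{Be}. The slope inequality \cite{Xi} gives
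\begin{equation}\label{eq:slope}
K^2-4\kappa\ \geq\ \Bigl(4-\frac4g\Bigr)\Bigl(\chi-\frac\kappa2\Bigr)\ \geq\ 0.
\end{equation}

If $\kappa\geq2$, then $K^2\geq8$. In case of equality $S'\to B'$ is a fibre bundle. Its structure group is finite, so $S$ is isogenous to a product. This proves (a).

If $\kappa=1$, then $g\geq3$ and \eqref{eq:slope} gives $K^2\geq4+4/3$. It remains to show that $\rho$ does not lift in this case.

Let $n_i$ be the order of the image under $\rho$ of a loop around the $i$-th orbifold point, so that $n_i$ divides $m_i$. The representation defines a $G$-equivariant flat $\m P^1$-bundle on $B'$. By Tsen's theorem over $\m C(B)$, this bundle has a $G$-invariant section. Let $\mathcal N$ be the normal bundle of the section and put $\varepsilon=\deg\mathcal N/|G|$. The stabilizer of a point over the $i$-th orbifold point acts on the fibre of $\mathcal N$ by a character of order $n_i$. The divisor of an invariant rational section of $\mathcal N$ then shows that
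\begin{equation}\label{eq:epsilon}
\varepsilon=\sum\frac{u_i}{n_i}\pmod{\m Z},\qquad \gcd(u_i,n_i)=1.
\end{equation}

Suppose that $\rho$ lifts, and let $E$ be the flat rank two bundle on $S$ given by the lift. Our section pulls back to $S'$ and descends to a section of $\m P(E)\to S$. It corresponds to a line subbundle $M\subset E$, and its normal bundle is $-2M$. Hence $-2M\sim\varepsilon F$. By \eqref{eq:even}, the number
\[
N\varepsilon=(g-1)\varepsilon=-KM
\]
is even. Since $N$ is even, $u_i$ is odd whenever $N/n_i$ is odd. So \eqref{eq:epsilon} implies that $\sum N/n_i$ is even.

Now let $\delta'=2g(B)-2+\sum(1-1/n_i)$. We have shown that $N\delta'$ is an even integer. But $\rho$ is dense and factors through $\pi_1^{\rm orb}(B;n_1,\ldots,n_r)$, so $\delta'>0$. Thus $0<N\delta'\leq N\delta=1$, a contradiction.
\end{proof}

\section{$S$ is a quaternionic fake quadric}\label{sec:main}

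\begin{theorem}\label{thm:main}
Let $S$ be a minimal surface of general type with $K^2\leq10$. The following are equivalent:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\pi_1(S)$ has a dense representation in $\PSL_2(\m C)$ that does not factor through an orbicurve;
\item $S$ is a quaternionic fake quadric.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (b). The first projection of the lattice is dense and faithful. It is nontrivial on the fundamental group of every smooth curve in $S$, because $\m H\times\m H$ contains no compact curves. This gives (a).

Assume (a). The representation is generically large, so Sections~\ref{sec:polydisk}--\ref{sec:parity} apply. Suppose first that all components of some $R_{ij}$ are contracted. By Proposition~\ref{prop:etale}, the surface $S$ is an irreducible quotient of the bidisk. Then $K^2=8\chi$, and $q=0$ by \cite{MS}. Since $K^2\leq10$, we get $\chi=1$, and (b) holds.

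So suppose that every $R_{ij}$ has a component that is not contracted. By Proposition~\ref{prop:curves}, we have $R_{ij}L_s\geq1$ for all $i\neq j$ and all $s$. We derive a contradiction.

\medskip
\noindent\textbf{Step 1: $KL_1\geq4$ and $KL_2\geq4$.}
If $d=2$, then Propositions~\ref{prop:independent} and~\ref{prop:parity} give
\[
KL_1=L_1L_2+R_{12}L_1\geq 2+1.
\]
If $d\geq3$, we use \eqref{eq:ramification} for the pair $(2,3)$ and Proposition~\ref{prop:independent}:
\begin{equation}\label{eq:three}
KL_1=L_1L_2+L_1L_3+R_{23}L_1\geq L_1L_2+2\geq3.
\end{equation}
In both cases $KL_1\geq4$ by \eqref{eq:even}. The same argument applies to $L_2$.

\medskip
\noindent\textbf{Step 2: $K^2=10$.}
Write $R=R_{12}$. By Step 1,
\[
K^2=KL_1+KL_2+KR\geq8+KR.
\]
Let $C$ be a component of $R$ that is not contracted. It has genus at least $2$, so $KC+C^2\geq2$. The Hodge index theorem gives $8C^2\leq(KC)^2$. Hence $KC\geq2$, and $C^2=0$ if $KC=2$. Since $K^2\leq10$, we must have
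\[
K^2=10,\qquad KL_1=KL_2=4,\qquad KR=KC=2,\qquad C^2=0.
\]

\medskip
\noindent\textbf{Step 3: The contradiction.}
Write $R=C+Z$. Then $KZ=0$, so $Z$ consists of $(-2)$-curves. These are contracted, by Proposition~\ref{prop:curves}. From
\[
2=KC=L_1C+L_2C+ZC
\]
we get $L_1C=1$. Therefore
\[
L_1L_2=KL_1-RL_1=3.
\]
This contradicts Proposition~\ref{prop:parity} if $d=2$, and it contradicts \eqref{eq:three} if $d\geq3$.
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:fibred} together cover all dense representations.

\begin{theorem}\label{thm:all}
Let $S$ be a minimal surface of general type and $\rho\colon\pi_1(S)\to\PSL_2(\m C)$ a dense representation. Then $K^2\geq6$.

If $\rho$ lifts to $\SL_2(\m C)$, or if $S$ has no exceptional fibration, then $K^2\geq8$. In that case $K^2=8$ implies that the universal cover of $S$ is $\m H\times\m H$.
\end{theorem}

In particular, on a surface with $p_g=0$ that is not a bidisk quotient, every representation of the fundamental group in $\SL_2(\m C)$ has virtually solvable image. Here the value $K^2=9$ is excluded because such a surface has Picard number $1$, and hence no fibration onto a curve.

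\section{Covers of singular Godeaux surfaces}

For the construction of \cite{Ri}, which is also the one used in \cite{Sz2}, exceptional fibrations cannot occur.

\begin{corollary}\label{cor:godeaux}
Let $S$ be a fake quadric that is a $\m Z/2\times\m Z/4$ cover of a Godeaux surface with singular set $2\mathsf A_1+2\mathsf A_3$, branched only over the singular points. Then $S$ is the quotient of $\m H\times\m H$ by a torsion-free lattice in $\PSL_2(\m R)^2$ if and only if $\pi_1(S)$ has a dense representation in $\PSL_2(\m C)$.

This holds in particular if $\pi_1(S)$ surjects onto $\PSL_2(\m F_p)$ for infinitely many primes $p$.
\end{corollary}

\begin{proof}
The projections of a lattice are dense. For the converse it suffices to show that $S$ has no exceptional fibration. Indeed, Theorem~\ref{thm:main} and Proposition~\ref{prop:fibred}(a) then apply, and in the latter case the covering group preserves the two factors because the fibration is defined on $S$.

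Let $\gamma$ be an element of order $4$ of the Galois group. Its fixed points lie over the $\mathsf A_3$ points, so it has eigenvalues $\pm\sqrt{-1}$ there. Each contributes $1/2$ to the holomorphic Lefschetz number, which is $1$. So there are two fixed points. By the topological Lefschetz formula, $\gamma$ has trace $0$ on $H^2(S,\m Q)$. It therefore acts as the reflection that fixes $K$. Every involution of the Galois group is a product of two elements of order $4$, so the subgroup $V\cong(\m Z/2)^2$ acts trivially on $H^2(S,\m Q)$.

Suppose that $S$ has an exceptional fibration, and let $L\subset\Omega^1_S$ be as in Section~\ref{sec:fibred}. Put $L'=\gamma^*L$. The classes $L$ and $L'$ are isotropic, they form a basis of $H^2(S,\m Q)$, and $KL=KL'=2$. Expressing $K$ in this basis gives $K^2=8/(LL')$, so $LL'=1$.

The group $V$ preserves both fibrations, and hence the subsheaves $L$ and $L'$. The map $S\to S/V$ is \'etale in codimension $1$, and its stabilizers have order at most $2$. So $L'$ descends to a Weil divisor on $S/V$, and $2L$ descends to a Cartier divisor. Their intersection number must be an integer, but it equals $2LL'/4=1/2$. This is a contradiction.

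For the last statement, let $\pi'$ be the intersection of the subgroups of index at most $60$ in $\pi_1(S)$. It is normal and of finite index. A representation in $\PSL_2(\m C)$ is dense as soon as $\pi'$ has no fixed point on $\m P^1$. This condition defines an open subscheme of $\operatorname{Hom}(\pi_1(S),\PGL_2)$, of finite type over $\m Z$. For large $p$, a surjection onto the simple group $\PSL_2(\m F_p)$ remains surjective on $\pi'$. Hence the subscheme has points in infinitely many characteristics, and so it has a complex point.
\end{proof}

\section{Higher dimensions}

\begin{theorem}\label{thm:higher}
Let $X$ be a smooth projective variety of dimension $n\geq2$ with a dense, generically large representation $\pi_1(X)\to\SL_2(\m C)$. Then
\[
\vol(K_X)\geq 2^n\,n!.
\]
If $K_X$ is nef and equality holds, then the universal cover of $X$ is $\m H^n$ and $\chi(\mathcal O_X)=(-1)^n$.
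\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:polydisk}, and order the factors so that $df_1\wedge\cdots\wedge df_n\neq0$. Then $K_X\equiv A+R$, where $A=L_1+\cdots+L_n$ and $R$ is effective.

Each $\rho_i$ lifts to $\SL_2(\m R)$, and $K_{\m H}$ has an $\SL_2(\m R)$-equivariant square root. So each $L_i$ is divisible by $2$, and the positive integer $L_1\cdots L_n$ is divisible by $2^n$. Hence
\[
\vol(K_X)\geq A^n=n!\,L_1\cdots L_n\geq2^n\,n!.
\]

If $K_X$ is nef, the numbers $K_X^jA^{n-j}$ are nondecreasing in $j$. In case of equality they all coincide. The equality case of the Khovanskii--Teissier inequalities for big and nef classes \cite{BFJ} then gives $K_X\sim A$, so $R=0$. As in Proposition~\ref{prop:etale}, the map $(f_1,\ldots,f_n)$ is an isomorphism onto $\m H^n$. Finally $\Omega^1_X=L_1\oplus\cdots\oplus L_n$, and Riemann--Roch gives
\[
\chi(\mathcal O_X)=(-1)^nL_1\cdots L_n/2^n=(-1)^n.\qedhere
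\]
\end{proof}

\end{document}
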